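# Genericity and Speed of Convergence in Repeated Games with Incomplete Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** How fast does the value of a zero-sum repeated game with one informed player approach its limit? Aumann and Maschler bounded the error after $n$ stages by $O(n^{-1/2})$, and Zamir showed that this order is attained. We prove that, for any finite numbers of states and actions, the error is generically $O(\log n/n)$. Moreover, it is generically either $O(1/n)$ or of exact order $\log n/n$, and a condition on the one-shot game tells the two cases apart. Both orders occur on open sets of games. The prior must be generic too: on an open set of three-state games, the error at some prior is at least of order $n^{-2/3}$.

*Keywords*: repeated games; incomplete information; error term

*JEL codes*: C73, D82

## 1 Introduction

Acting on private information reveals it. In a zero-sum game repeated $n$ times, this limits the informed player's average payoff $v_n$. Aumann and Maschler (1995) showed that $v_n$ converges to $\operatorname{cav}u$, the concave envelope of the value of the game in which nobody is informed. They also showed that the *error term* $v_n-\operatorname{cav}u$ is $O(n^{-1/2})$. Zamir (1971) exhibited games with errors of order $n^{-1/2}$, $\log n/n$, and $1/n$. Which orders occur outside knife-edge cases?

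We answer this question for arbitrary finite sets of states and actions. Generically, the error is $O(\log n/n)$ (Theorem 1). Games with square-root error, the main subject of the subsequent literature, therefore form a nowhere dense null set.

We next determine when the logarithm is needed. Generically, the error is $O(1/n)$ if the uninformed player has a suitable mixed action, which we call a shield, at each optimal posterior where his opponent randomizes. Otherwise, the error has exact order $\log n/n$ (Theorem 2).

These results are sharp in two respects (Theorem 3). Each of the orders $1/n$ and $\log n/n$ occurs on an open set, for every nontrivial size of game. And generic payoffs do not deliver the logarithmic bound at all priors at once.

### Illustrative example

Consider two games, each given by one matrix per state:

$$
\begin{pmatrix}3&-1\\-3&1\end{pmatrix},\ \begin{pmatrix}2&-2\\-2&2\end{pmatrix}
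\qquad\text{and}\qquad
\begin{pmatrix}1&0\\0&0\end{pmatrix},\ \begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$

In both, the informed row player gains roughly $\delta$ today by correlating her action with the state so as to move her opponent's belief by $\pm\delta$.

The first game is Zamir's. Mixing the rows equally is optimal at every belief, and $u\equiv0$. Small movements of the belief have no first-order cost. She can afford $n$ steps of size $n^{-1/2}$, for a total gain of order $\sqrt n$.

In the second game, $u(q)=q(1-q)$. With $m$ stages left, a step of size $\delta$ costs about $m\delta^2$. The best step has size about $1/m$, and the gains add up to order $\log n$.

With more states, this calculation is not enough. Optimal posteriors can lie on kinks of $u$, and $u$ can be affine on entire regions. Neither feature disappears when payoffs are perturbed. What disappears is the coincidence in Zamir's game: one nondegenerate mixed action serving a whole segment of optimal posteriors.

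### Related literature

The closest work is Zamir (1971), who gives sufficient conditions and examples for each of the three orders above. Mertens and Zamir (1976, 1995) and De Meyer (1996) identify the coefficient of $n^{-1/2}$ in classes of games and relate it to the normal distribution. Sandomirskiy (2018) gives nearly complementary conditions for errors $O(1/n)$ and of order $n^{-1/2}$, with any number of states, when $u$ is affine. We do not restrict the shape of $u$. To our knowledge, no order better than $n^{-1/2}$ had been established for generic games of arbitrary size.

In the related problem of Blackwell approachability, Mannor and Perchet (2013) give conditions for the rate $1/n$. Shimkin (2016) obtains the rate $\log n/n$ for targets with smooth boundary. The targets that arise from incomplete information are orthants, which are not smooth.

Our proofs use three existing techniques. Bolte, Daniilidis, and Lewis (2011) derive generic quadratic growth and nondegeneracy in semialgebraic convex programs from the regularity of the value function. We apply this approach to concavification. Kamenica and Lin (2024) exclude coincident indifferences in generic persuasion problems by splitting a belief along a direction of indifference and assigning different actions to the two parts. Proposition 1 uses a second-order version of their argument. Finally, bounding values by supersolutions of the recursive equation is standard; see Sandomirskiy (2018).

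## 2 Set-up and definitions

#### Payoffs and values

The sets of states $K$, rows $I$, and columns $J$ are finite. A *game* is an array $A\in\mathbb R^{K\times I\times J}$. A state $k$ is drawn from a full-support prior $p$ and told to Player 1 (she) but not to Player 2 (he). At each of $n$ stages, they simultaneously choose a row $i$ and a column $j$, and he pays her $A^k_{ij}$. Actions are observed, but payoffs are not. Let $V_n(p)$ be the value of the total payoff, and let $v_n=V_n/n$.

Write $A(q,x,y)=\sum q^kx^iy^jA^k_{ij}$, identifying pure actions with unit vectors. For $\pi\in\mathbb R_+^{K\times I}$ and $q\in\mathbb R^K_+$, let

$$
g_A(\pi)=\min_j\sum_{k,i}\pi_i^kA^k_{ij},\qquad u_A(q)=\max_{x\in\Delta(I)}g_A(q\otimes x).
$$

A *splitting* of $q$ is a finite family of terms $(b_a,\hat x_a)\in\mathbb R_+^K\times\Delta(I)$ with $\sum_ab_a=q$. Let $F(A,q)$ be the maximum of $\sum_ag_A(b_a\otimes\hat x_a)$ over splittings. On the simplex, $F(A,\cdot)=\operatorname{cav}u_A$. We omit $A$ when it is clear. The *error term* is

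$$\mathrm{err}_n=v_n(p)-F(p).$$

Extend $V_n$ to $\mathbb R_+^K$ by positive homogeneity. We use the following classical facts (Aumann and Maschler 1995; Mertens, Sorin, and Zamir 2015, Chapter V). The function $V_n$ is concave, hence superadditive. It satisfies $V_n\ge nF$. With $V_0=0$ and $\pi_i=(\pi_i^k)_k$,

$$
V_{n+1}(q)=\max\Big\{g(\pi)+\sum_iV_n(\pi_i):\ \pi\ge0,\ \sum_i\pi_i=q\Big\}.\tag{1}
$$

#### Genericity

A claim holds *generically* if it holds on an open set of pairs $(A,p)$ whose complement has Lebesgue measure zero. Constants in our bounds may depend on $(A,p)$.

The error term depends on $(A,p)$ only through the products $p^kA^k$. Thus, a generic claim about its order also holds, at every fixed full-support prior, on an open set of games with null complement.

#### Normalization and contact pairs

Generically, $F(A,\cdot)$ has a gradient $\ell$ at $p$. Subtracting $\ell^k$ from all entries of $A^k$ changes neither the error term nor the optimal splittings. We call the result the *normalized game*. In it,

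$$u\le F\le0,\qquad F(p)=0,\qquad n\,\mathrm{err}_n=V_n(p).$$

In the normalized game, the *loss* at $(q,x)\in\Delta(K)\times\Delta(I)$ is

$$L(q,x)=-g(q\otimes x)\ge0.$$

A *contact pair* is a pair with zero loss, and $Z$ is the set of contact pairs. A contact pair is *mixed* if $x$ is not a pure action.

## 3 The generic speed of convergence

In this section, we bound what Player 1 can gain beyond her limit payoff.

**Theorem 1.** *Generically, there is a constant $C$ such that, for all $n\ge1$,*
$$0\le v_n(p)-\operatorname{cav}u(p)\le C\,\frac{\log(n+1)}{n}.$$

We describe the argument here; all proofs are in the Appendix. The function $F$ is semialgebraic, so it is smooth near a generic pair $(A,p)$. By the envelope theorem, all optimal splittings then induce the same joint distribution of the state and Player 1's action. This forces contact pairs to use only finitely many mixed actions, and forces the associated sets of beliefs to span independent subspaces.

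Further perturbations show that each of these sets either carries a pure action or is a single point. Near a pure action, Player 1 can use her information only by playing rows that are strictly worse, and her total gain is bounded. Near an isolated belief, her loss grows at least quadratically. A convex potential then limits her gain to order $1/m$ when $m$ stages remain.

## 4 When is the logarithm needed?

In this section, we identify the games in which the bound of Theorem 1 is attained. All definitions refer to the normalized game.

Let $(q,x)$ be a mixed contact pair. A vector $z$ is a *ridge direction* at $q$ if $q+tz\in\Delta(K)$ and $u(q+tz)=O(t^2)$ for small $t$ of either sign. Let $T(q)$ be the set of ridge directions. A mixed action $y\in\Delta(J)$ is a *shield* at $(q,x)$ if:

- **(S1)** $A(q,i,y)\le0$ for every row $i$;
- **(S2)** $A(z,i,y)=0$ for every $z\in T(q)$ and $i\in\operatorname{supp}x$;
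- **(S3)** $u(q')\le A(q',x,y)$ for every belief $q'$ with $\operatorname{supp}q'\subseteq\operatorname{supp}q$.

**Theorem 2.** *Generically, the following hold.*

*(i) If every mixed contact pair has a shield, then $\mathrm{err}_n=O(1/n)$.*

*(ii) Otherwise, $\mathrm{err}_n=\Theta(\log n/n)$.*

Condition (S1) says that $y$ is optimal at belief $q$. Condition (S2) says that the cheap movements of the belief earn nothing against $y$.

To understand (S3), note that Player 1 can also induce a distant belief $q'$ with small probability. On the complementary event, this pushes the belief slightly away from $q'$, which may make $y$ a poor reply. Condition (S3) says that this maneuver does not pay. If there is no shield, the minimax theorem provides a combination of the two kinds of movement that is profitable against every reply.

If $q$ is degenerate, every optimal $y$ is a shield. Hence:

**Corollary 1.** *Generically, if no contact pair has both a nondegenerate belief and a nondegenerate mixed action, then $\mathrm{err}_n=O(1/n)$.*

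## 5 Which orders are robust?

Theorems 1 and 2 do not say whether both cases arise, or whether exceptional priors can be dispensed with. The next result addresses both questions.

**Theorem 3.**

*(i) Suppose $|K|,|I|,|J|\ge2$. Each of $\mathrm{err}_n=\Theta(1/n)$ and $\mathrm{err}_n=\Theta(\log n/n)$ holds on a nonempty open set of pairs $(A,p)$.*

*(ii) Suppose $|K|=3$ and $|I|=|J|=5$. There is a nonempty open set of games, each of which has a full-support prior at which $\mathrm{err}_n=\Omega(n^{-2/3})$.*

For part (ii), we construct a belief at which $u$ touches a supporting plane to fourth order along a line. Perturbing the payoffs moves this belief but does not remove it. A random walk along the line with steps of size $\varepsilon$ earns order $\varepsilon$ per stage and loses order $n^2\varepsilon^4$. The two balance at $\varepsilon=n^{-2/3}$.

We close with two comments. First, the proof of Theorem 1 bounds $V_n(q)$ in the normalized game at every initial belief $q$. By the minimax theorem, Player 2 therefore has an $n$-stage strategy that holds the expected average payoff to at most $\ell^k+C\log(n+1)/n$ in every state $k$ of the original game. Second, Theorem 2(i) is only an upper bound. For instance, the error is zero when all states share a saddle point.

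## A Appendix

### A.1 Notation and terminology

We write $|\cdot|$ for the Euclidean norm and $a_\pm=\max\{\pm a,0\}$. The constant $C$ may change from line to line but never depends on the horizon. We allow $p$ to be any strictly positive vector, since our claims are invariant under scaling $p$.

We use *Hoffman's bound* (Hoffman 1952): the distance to a fixed nonempty polyhedron is at most a constant times the largest violation of its defining inequalities.

We also use four facts from semialgebraic geometry (Bochnak, Coste, and Roy 1998):

- Sets defined by first-order formulas in polynomial inequalities are semialgebraic.
- A semialgebraic correspondence with nonempty values has a semialgebraic selection.
- A semialgebraic map on an open set is smooth on an open dense semialgebraic subset.
- A semialgebraic set with empty interior has null closure.

Let $\pi\in\Delta(K\times I)$ have marginals $(q,x)$. Let $D$ be the change in beliefs, equal to $D_i=\pi_i/x^i-q$ with probability $x^i$. Put

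$$d=(\mathbb E|D|^2)^{1/2},\qquad \mathcal G\Phi=\mathbb E\,\Phi(q+D)-\Phi(q).$$

Since $g$ is Lipschitz and $\mathbb ED=0$,

$$
g(\pi)\le g(q\otimes x)+C\,\mathbb E|D|,\qquad \mathbb E|D|\le2\sqrt{1-x^i}\,d\quad\text{for every }i.\tag{2}
$$

The second inequality follows from $x^iD_i=-\sum_{i'\ne i}x^{i'}D_{i'}$ and Cauchy–Schwarz.

For a horizon $N$, put $n_m=N+1-m$. Iterating (1) from a belief $\mu_1$ gives a martingale of beliefs $(\mu_m)$ and random distributions $\pi_m$, with state marginal $\mu_m$, such that

$$
V_N(\mu_1)=\sum_{m<M}\mathbb E\,g(\pi_m)+\mathbb E\,V_{n_M}(\mu_M),\qquad 1\le M\le N+1.\tag{3}
$$

Orthogonality of increments gives $\sum_m\mathbb E|\mu_{m+1}-\mu_m|^2\le1$. Let $L_m$ be the expected loss at the marginals of $\pi_m$.

### A.2 Generic pairs for the proofs

Some optimal splitting has linearly independent $b_a$. Indeed, if $\sum_at_ab_a=0$, then rescaling the terms by $1+\varepsilon t_a$ is feasible for small $\varepsilon$ of either sign. By optimality it preserves the payoff, and we can continue until a term vanishes.

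For each $(A,p)$, select semialgebraically an optimal splitting with linearly independent $b_a$ and, subject to this, as many terms as possible. There is an open dense semialgebraic set of pairs on which:

- $F$ is smooth, and $H=\nabla^2_{pp}F$ has locally constant rank;
- the number of selected terms is locally constant, and the terms are smooth;
- the set of index pairs $(a,a')$ with $\hat x_a=\hat x_{a'}$ is locally constant.

Call these pairs *regular*. Fix a regular pair and normalize the game. Let $\Gamma=\{q\ge0:F(q)=0\}$, the cone generated by the beliefs in $Z$. Let $\Lambda$ be its span. We regard $c\in\mathbb R^{K\times I}$ as a payoff array that does not depend on $j$, and write $c(q,x)=\langle c,q\otimes x\rangle$.

**Lemma 1.**

*(a) $\Lambda=\ker H$, and $\Gamma$ contains a neighborhood of $p$ in $\Lambda$.*

*(b) $Z$ is a finite union of sets $P_r\times\{x_r\}$, with distinct $x_r$ and nonempty polytopes $P_r$. With $\Lambda_r=\operatorname{span}P_r$, we have $\Lambda=\bigoplus_r\Lambda_r$.*

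*(c) The selected $b_a$ with $\hat x_a=x_r$ form a basis of $\Lambda_r$.*

*Proof.* (a) If $q\in\Gamma$, then $F(p+tq)=0$ for $t\ge0$, so $q^\top Hq=0$. As $H$ is negative semidefinite, $\Gamma\subseteq\ker H$. By the constant rank theorem, $\{\nabla_pF=0\}$ is, near $p$, a manifold of dimension $\dim\ker H$. By Euler's identity it lies in $\Gamma$. It is therefore open in $\ker H$.

(b) Every optimal splitting of $p$ satisfies $F(A+c,p)\ge\langle c,\sum_ab_a\otimes\hat x_a\rangle$, with equality at $c=0$. So $\sum_ab_a\otimes\hat x_a=\nabla_cF$ is the same for all optimal splittings.

Take finitely many contact pairs $(q'_s,x'_s)$ with $\sum_st_sq'_s=0$. By (a), $p-\varepsilon\sum_s|t_s|q'_s\in\Gamma$ for small $\varepsilon>0$. To an optimal splitting of this vector, add the given pairs with weights $\varepsilon(|t_s|+t_s)$, or with weights $\varepsilon(|t_s|-t_s)$. Both results are optimal splittings of $p$. Hence $\sum_st_s\,q'_s\otimes x'_s=0$.

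Consequently, for each $i$ there is a linear map on $\Lambda$ that sends $q$ to $x^iq$ for every $(q,x)\in Z$. Contact beliefs are joint eigenvectors of these maps, with eigenvalue vector $x$. Distinct joint eigenspaces are independent. This gives finiteness and the direct sum. Finally, $P_r=\{q\in\Delta(K):A(q,x_r,j)\ge0\ \forall j\}$ is a polytope.

(c) By (a) and (b), the component $p_r$ of $p$ in $\Lambda_r$ lies in the relative interior of $\operatorname{cone}P_r$. It is thus the sum of a basis of $\Lambda_r$ drawn from that cone. So some optimal splitting has $\dim\Lambda$ independent terms, and the selected one does too. ∎

Let $\bar p_r$ be $p_r$ scaled to a belief. It lies in the relative interior of $P_r$.

**Lemma 2.** *Let $B$ be an array with $u_{A+\varepsilon B}(b_a)\ge0$ for all selected $b_a$ and all small $|\varepsilon|$. There is $\tilde p\in\mathbb R^K$ such that*
$$\ell(\varepsilon):=\nabla_pF(A+\varepsilon B,\,p+\varepsilon\tilde p)=O(\varepsilon^2).$$

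*Proof.* Every $p'\in\Lambda$ near $p$ is a positive combination of the $b_a$. So $\varepsilon\mapsto F(A+\varepsilon B,p')$ is nonnegative and vanishes at zero, and its derivative at zero vanishes. Hence $\partial_\varepsilon\nabla_pF(A+\varepsilon B,p)|_{\varepsilon=0}$ is orthogonal to $\Lambda=\ker H$. It therefore equals $-H\tilde p$ for some $\tilde p$. ∎

We call $(A+\varepsilon B,p+\varepsilon\tilde p)$ *the curve of $B$*. Along it,

$$
g_{A+\varepsilon B}(q\otimes x)\le\ell(\varepsilon)\cdot q\quad\text{for all }(q,x),\tag{4}
$$

with equality at the contact pairs of the perturbed game and prior.

Let $W=\operatorname{span}\{q\otimes x:(q,x)\in Z\}=\bigoplus_r\Lambda_r\otimes x_r$. Every $c\in W^\perp$ satisfies the hypothesis of Lemma 2.

**Lemma 3.** *On $\Delta(K)\times\Delta(I)$,*
$$\operatorname{dist}(q\otimes x,W)^2\le CL(q,x),\qquad\operatorname{dist}((q,x),Z)^2\le CL(q,x).$$

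*Proof.* For $c\in W^\perp$, (4) gives $L(q,x)\ge\varepsilon c(q,x)-C\varepsilon^2$. Take $\varepsilon$ to be a small fixed multiple of $c(q,x)$. This yields $c(q,x)^2\le CL(q,x)$. Applying this to a basis of $W^\perp$ proves the first bound.

Put $\rho=\sqrt{L(q,x)}$, which we may assume small. Write $q\otimes x=\sum_rz_r\otimes x_r+O(\rho)$ with $z_r\in\Lambda_r$. Summing over rows gives $q=\sum_rz_r+O(\rho)$. Therefore $\sum_rz_r\otimes(x-x_r)=O(\rho)$. By the direct sum, $|z_r||x-x_r|=O(\rho)$ for every $r$.

Some $|z_r|$ is bounded away from zero. For that $r$, we have $|x-x_r|=O(\rho)$, and so $L(q,x_r)=O(\rho)$. Hoffman's bound gives $\operatorname{dist}(q,P_r)=O(\rho)$. ∎

### A.3 Key proposition

For $(q,x)\in Z$, let $J(q,x)=\{j:A(q,x,j)=0\}$. The *critical cone* $\mathcal C(q,x)$ consists of the feasible directions $(z,\xi)$ of $\Delta(K)\times\Delta(I)$ at $(q,x)$ such that

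$$
A(z,x,j)+A(q,\xi,j)\ge0\quad\text{for all }j\in J(q,x).\tag{5}
$$

A smooth curve leaving $(q,x)$ has loss $O(t^2)$ if and only if its initial velocity is critical. By Hoffman's bound, every $(q',x')\in\Delta(K)\times\Delta(I)$ satisfies

$$
\operatorname{dist}\big((q'-q,x'-x),\mathcal C(q,x)\big)\le C\big(L(q',x')+|q'-q||x'-x|\big),\tag{6}
$$

where $C$ may depend on $(q,x)$.

**Proposition 1.** *At a regular pair, the sets $P_r\times\{x_r\}$ have disjoint open neighborhoods $U_r$ in $\Delta(K)\times\Delta(I)$ with the following properties.*

*(a) If $x_r$ is pure, then $\operatorname{dist}(q,P_r)+|x-x_r|\le CL(q,x)$ on $U_r$.*

*(b) If $x_r$ is not pure, then $P_r$ is a single point $q_r$, and $\mathcal C_r=\mathcal C(q_r,x_r)$ is a linear subspace. On $U_r$,*
$$|q-q_r|^2+|x-x_r|^2+\operatorname{dist}\big((q-q_r,x-x_r),\mathcal C_r\big)\le CL(q,x).$$

We first record what smoothness of the selected splitting implies about critical cones. Let $\mathcal C_r^0$ be the largest linear subspace of $\mathcal C(\bar p_r,x_r)$.

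**Lemma 4.** *Let $c\in W^\perp$ satisfy $c(z,x_r)+c(\bar p_r,\xi)=0$ for all $(z,\xi)\in\mathcal C_r^0$. Then $c(z,x_r)+c(q,\xi)=0$ for all $q\in P_r$ and $(z,\xi)\in\mathcal C(q,x_r)$.*

*Proof.* Along the curve of $c$, write $\ell(\varepsilon)=\varepsilon^2\ell_2+O(\varepsilon^3)$. The selected terms that start with action $x_r$ continue to share an action. Merging and rescaling them gives a smooth curve of perturbed contact pairs $(\bar p_r(\varepsilon),x_r(\varepsilon))$. It satisfies

$$
0\le L(\bar p_r(\varepsilon),x_r(\varepsilon))=\varepsilon\,c(\bar p_r(\varepsilon),x_r(\varepsilon))-\ell(\varepsilon)\cdot\bar p_r(\varepsilon).
$$

The right side is $O(\varepsilon^2)$ for both signs of $\varepsilon$, so the initial velocity lies in $\mathcal C_r^0$. By hypothesis, the first term on the right is then $O(\varepsilon^3)$. Hence $\ell_2\cdot\bar p_r\le0$.

On the other hand, (4) at $(q,x_r)$ gives $\ell_2\cdot q\ge0$ for all $q\in P_r$. Since $\bar p_r$ is relatively interior, $\ell_2$ vanishes on $P_r$.

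Now fix $q\in P_r$ and $(z,\xi)\in\mathcal C(q,x_r)$, and put $\gamma=c(z,x_r)+c(q,\xi)$. Apply (4) at $(q+tz,x_r+t\xi)$, where $t=\theta|\varepsilon|$ and $\varepsilon\gamma\ge0$. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives $\theta|\gamma|-C\theta^2\le0$. This holds for all $\theta>0$, so $\gamma=0$. ∎

*Proof of Proposition 1.*

*Step 1: singletons.* Suppose $P_r=\{q_r\}$. For vectors $z$ and $\xi$ whose coordinates each sum to zero, we claim that

$$
z\otimes x_r+q_r\otimes\xi\in W\quad\Longrightarrow\quad z=0,\ \xi=0.\tag{7}
$$

Write the left side as $\sum_sz_s\otimes x_s$ with $z_s\in\Lambda_s$. Summing over rows gives $z=\sum_sz_s$. Thus $q_r\otimes\xi=\sum_{s\ne r}z_s\otimes(x_s-x_r)$. By the direct sum, $\xi=0$ and $z_s=0$ for $s\ne r$. So $z$ is a multiple of $q_r$, and hence is zero.

By (7), every linear form in $(z,\xi)$ equals $c(z,x_r)+c(q_r,\xi)$ for some $c\in W^\perp$. By Lemma 4, every form that vanishes on $\mathcal C_r^0$ vanishes on $\mathcal C(q_r,x_r)$. The critical cone is therefore a subspace. If $x_r$ is pure, feasibility of both $\xi$ and $-\xi$ forces every critical direction to have $\xi=0$.

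*Step 2: larger polytopes.* Suppose $P_r$ is not a singleton, and take $q\in P_r\setminus\{\bar p_r\}$. Choose a linear form $\varphi$ with $\varphi(q)=1$ that vanishes at $\bar p_r$ and on each $\Lambda_s$ with $s\ne r$. For any linear form $\psi$ with $\psi(x_r)=0$, the array $c=\varphi\otimes\psi$ satisfies the hypothesis of Lemma 4. Thus $\psi(\xi)=0$ for every $(z,\xi)\in\mathcal C(q,x_r)$. As $\psi$ is arbitrary and $\xi$ sums to zero, $\xi=0$.

The same holds at $q=\bar p_r$. Indeed, a small movement of $p$ within $\Lambda$ can change $\bar p_r$ while preserving regularity, the normalization, and $Z$.

*Step 3: linear growth.* Suppose $x_r$ is pure or $P_r$ is not a singleton. By Steps 1 and 2, all critical directions over $P_r$ have $\xi=0$. Near any point of $P_r\times\{x_r\}$, the product term in (6) can then be absorbed. By compactness,

$$
|x-x_r|\le CL(q,x)\quad\text{near }P_r\times\{x_r\}.\tag{8}
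$$

Hoffman's bound now gives $\operatorname{dist}(q,P_r)\le CL(q,x_r)\le CL(q,x)$. This proves (a).

*Step 4: larger polytopes carry pure actions.* Suppose that $P_r$ is not a singleton and $x_r$ is not pure. Take $\xi\ne0$ that sums to zero and is supported in $\operatorname{supp}x_r$. Label the selected terms so that $b_1,b_2\in\Lambda_r$. Let $\varphi$ be a linear form equal to one at $b_1$ and to zero at the other selected terms. Define

$$B^k_{ij}=\varphi(e_k)\,A(b_1,\xi,j).$$

In the game $A+\varepsilon B$, the action $x_r-\varepsilon\xi$ guarantees zero at $b_1$. The matrices at the other terms are unchanged. So Lemma 2 applies.

Along the curve of $B$, the terms $b_1(\varepsilon)$ and $b_2(\varepsilon)$ share an action $x(\varepsilon)$. We have $\varphi(b_1(\varepsilon))=1+O(\varepsilon)$ and $\varphi(b_2(\varepsilon))=O(\varepsilon)$. Equality in (4) therefore gives

$$
g_A\big(b_1(\varepsilon)\otimes(x(\varepsilon)+\varepsilon\xi)\big)=O(\varepsilon^2),\qquad g_A\big(b_2(\varepsilon)\otimes x(\varepsilon)\big)=O(\varepsilon^2).
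$$

By (8), both $x(\varepsilon)+\varepsilon\xi$ and $x(\varepsilon)$ equal $x_r+O(\varepsilon^2)$. This contradicts $\xi\ne0$.

Part (b) follows from Steps 1 and 4, Lemma 3, and (6). ∎

Call $r$ *mixed* in case (b). Since $\mathcal C_r$ is a subspace, its elements satisfy (5) with equality, and they have $\operatorname{supp}z\subseteq\operatorname{supp}q_r$ and $\operatorname{supp}\xi\subseteq\operatorname{supp}x_r$. Let $T_r$ be the projection of $\mathcal C_r$ on the first coordinate. Clearly $T_r\subseteq T(q_r)$, and the estimate in (b) gives the reverse inclusion.

### A.4 Proof of Theorem 1

Fix a regular pair. By the direct sum, for each $r$ there is a linear form $\eta_r$ that vanishes on $\Lambda_r$ and is at least one on every other $P_s$. Let $\kappa\in\{1,2\}$ be such that

$$
|\eta_r(q)|^\kappa\le CL(q,x)\quad\text{on }U_r,\text{ for every mixed }r.\tag{9}
$$

By Proposition 1, $\kappa=2$ always works. We use $\kappa=1$ in the proof of Theorem 2.

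**Lemma 5.** *There are constants $\theta,C_0>0$ and continuous functions $\Phi_t\ge0$ on $\Delta(K)$, for $t>0$, such that the process in (3) satisfies*

$$
\sum_{m<M}\mathbb E\,g(\pi_m)\le\sum_{m<M}\Big(\frac{C_0}{n_m}-\frac{L_m}4\Big)+\mathbb E\,\Phi_{\theta(n_M+1)}(\mu_M).\tag{10}
$$

*If $\kappa=1$, then also $\Phi_t(q)\le C(1+tL(q,x))$ for all $t,q,x$.*

*Proof.* For each mixed $r$, consider the affine functions

$$-\eta_r(q)\qquad\text{and}\qquad\pm(q^k-q_r^k)-\eta_r(q),\quad k\in K.$$

Scale them by a positive constant so that they take values in $[-1,1]$, and let $\mathcal A$ be the resulting finite family. Each $\varphi\in\mathcal A$ is nonpositive at all contact beliefs. By Lemma 3,

$$
\varphi(q)_+^2\le CL(q,x).\tag{11}
$$

For $a\in[-1,1]$, define the nonnegative convex function

$$
f_t(a)=\int_{-1}^a\frac{a-s}{s_-^\kappa+1/t}\,ds .
$$

Let $\Phi_t(q)=C_1\big(|q|^2+\sum_{\varphi\in\mathcal A}f_t(\varphi(q))\big)$. We claim that, for large $C_1$, every $\pi$ with marginals $(q,x)$ satisfies

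$$
g(\pi)\le-\tfrac12L(q,x)+C/t+\mathcal G\Phi_t.\tag{12}
$$

First suppose that $(q,x)$ lies in no mixed $U_r$. Then either $L$ is bounded away from zero, or Proposition 1(a) applies. In both cases, (2) gives $\mathbb E|D|\le C\sqrt L\,d$. Hence $g(\pi)\le-L/2+Cd^2$. As $\mathcal G|\cdot|^2=d^2$, this proves (12).

Now suppose that $(q,x)\in U_r$ with $r$ mixed. Take $-\eta_r$ and, for each $k$, the function whose sign makes $\pm(q^k-q_r^k)\ge0$. The linear parts of the chosen functions span all linear forms, so $|D|\le C\sum_\varphi|\varphi(q+D)-\varphi(q)|$. By (9), each chosen function satisfies $\varphi(q)_-^\kappa\le CL$.

Fix a chosen $\varphi$. Put $a=\varphi(q)$, $\delta=\varphi(q+D)-a$, and $X=(a_-+|\delta|)^\kappa+1/t$. Since $f_t''\ge1/X$ between $a$ and $a+\delta$,

$$\mathcal G(f_t\circ\varphi)\ge\tfrac12\,\mathbb E[\delta^2/X].$$

For $0<\beta\le1/8$, use $|\delta|\le\beta X+\delta^2/(4\beta X)$ and $X\le2a_-^\kappa+4|\delta|+1/t$ to obtain

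$$
\mathbb E|\delta|\le4\beta a_-^\kappa+2\beta/t+\beta^{-1}\mathcal G(f_t\circ\varphi).
$$

Sum over the chosen functions and apply (2). Taking $\beta$ small, and then $C_1$ large, proves (12).

Next, because $s^\kappa\ge s^2$ on $[0,1]$,

$$
\partial_tf_t(a)\le\frac{a_+^2}2+\int_0^1\frac{a_++s}{(1+ts^2)^2}\,ds\le\frac{a_+^2}2+\frac{a_+}{\sqrt t}+\frac1{2t}\le a_+^2+\frac1t.
$$

By (11), for small fixed $\theta$ and all $n\ge1$,

$$\Phi_{\theta(n+1)}(q)-\Phi_{\theta n}(q)\le\tfrac14L(q,x)+C/n.$$

Combining this with (12) at $t=\theta n$ gives

$$
g(\pi)\le-\tfrac14L(q,x)+C_0/n+\mathbb E\,\Phi_{\theta n}(q+D)-\Phi_{\theta(n+1)}(q).
$$

Put $n=n_m$ and sum over $m<M$. The potentials telescope, and $\Phi\ge0$, so (10) follows.

Finally, if $\kappa=1$, then $f_t(a)\le ta_+^2/2+a_+\log(1+t)+1\le ta_+^2+2$. With (11), this proves the last assertion. ∎

Take $\kappa=2$ and $M=N+1$. By (3) and (10), every belief $q$ satisfies

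$$V_N(q)\le C_0\sum_{n=1}^N\frac1n+\max\Phi_\theta.$$

Since $N\,\mathrm{err}_N=V_N(p)\ge0$ and regular pairs are generic, Theorem 1 follows. ∎

### A.5 Proof of Theorem 2

If $y$ is a shield at $(q,x)$, then (S1) and $g(q\otimes x)=0$ imply that $\operatorname{supp}y\subseteq J(q,x)$. They also imply that $A(q,i,y)=0$ for $i\in\operatorname{supp}x$.

#### A.5.1 A mixed contact pair without a shield

Suppose that $(q,x)=(q_r,x_r)$ has no shield. Put $S=\operatorname{supp}q$, $R=\operatorname{supp}x$, and $J_0=J(q,x)$.

Conditions (S1)–(S3) form a family of weak linear inequalities on $\Delta(J_0)$. Since $T_r$ is a subspace, (S2) can be written as $A(z,i,y)\le0$. By compactness, some finite subfamily has no solution. By the minimax theorem, a convex combination of these inequalities is strictly violated at every $j\in J_0$.

Thus, there are $\gamma>0$, $\nu\in\mathbb R^S_+$, $\xi\in\mathbb R_+^I$, and $z_i\in T_r$ for $i\in R$, such that

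$$
F(\nu)-A(\nu,x,j)+A(q,\xi,j)+\sum_{i\in R}A(z_i,i,j)\ge\gamma\quad\text{for all }j\in J_0.\tag{13}
$$

Here $\nu$ is the weighted sum of the beliefs $q'$ from (S3). We have used that the corresponding sum of the values $u(q')$ is at most $F(\nu)$.

Choose a linear map $X$ on $T_r$ with $(z,Xz)\in\mathcal C_r$. Put $\bar z=\sum_iz_i$. Replace $z_i$ by $z_i-x^i\bar z$, and replace $\xi$ by $\xi-(\sum_i\xi^i)x-X\bar z$. This preserves (13), because (5) holds with equality. Now $\sum_iz_i=0$, the coordinates of $\xi$ sum to zero, and $\xi^i\ge0$ for $i\notin R$. Set $z_i=0$ for $i\notin R$.

Fix a small $\rho>0$ and then a small $\sigma>0$. Let $\varepsilon_m=\sigma/n_m$ and $Y_1=0$. Given $Y_m\in T_r$, let $\chi_m$ be the indicator of $|Y_m|\le\rho$, and define

$$
\begin{aligned}
\tilde q_m&=q+Y_m-\varepsilon_m\nu,\\
\tilde x_m&=x+XY_m+\varepsilon_m\xi,\\
\tilde\pi_m&=\tilde q_m\otimes\tilde x_m+\chi_m\varepsilon_m\sum_iz_i\otimes e_i.
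\end{aligned}
$$

Draw $i$ from $\tilde x_m$ and set $Y_{m+1}=Y_m+\chi_m\varepsilon_mz_i/\tilde x_m^i$. For small $\rho$ and $\sigma$, we always have $|Y_m|\le2\rho$, $\tilde q_m\ge0$, $\tilde x_m\in\Delta(I)$, $\tilde x_m^i\ge x^i/2$, and $\tilde\pi_m\ge0$. The process $Y$ is a martingale, and

$$
\mathbb E|Y_m|^2\le C\sum_{m'<m}\varepsilon_{m'}^2\le C\sigma^2/n_m.
$$

For $m<N$, the $i$-th component of $\tilde\pi_m$ is $\tilde x_m^i\big(\tilde q_{m+1}+(\varepsilon_{m+1}-\varepsilon_m)\nu\big)$. Also, $q=\tilde q_1+\varepsilon_1\nu$. Apply (1) repeatedly, splitting off the multiples of $\nu$ by superadditivity and using $V_n(\nu)\ge nF(\nu)$. With $\varepsilon_0=0$, we have $\sum_mn_m(\varepsilon_m-\varepsilon_{m-1})=\sum_m\varepsilon_m$. Therefore

$$
V_N(q)\ge\sum_{m=1}^N\mathbb E\big[g(\tilde\pi_m)+\varepsilon_mF(\nu)\big].
$$

As $\tilde\pi_m$ is close to $q\otimes x$, the minimum defining $g(\tilde\pi_m)$ is attained in $J_0$. For these columns, $A(Y_m,x,j)+A(q,XY_m,j)=0$. If $\chi_m=1$, then (13) gives

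$$
g(\tilde\pi_m)+\varepsilon_mF(\nu)\ge\gamma\varepsilon_m-C(|Y_m|^2+\varepsilon_m^2).
$$

If $\chi_m=0$, then $|Y_m|>\rho$, so the same bound holds with a larger $C$ that does not depend on $\sigma$. Hence

$$V_N(q)\ge(\gamma\sigma-C\sigma^2)\sum_{n=1}^N\frac1n,$$

and the coefficient is positive for small $\sigma$.

Finally, $p_r$ is a positive multiple of $q$, and $p-p_r\in\Gamma$. So $V_N(p)\ge V_N(p_r)=\Omega(\log N)$. Together with Theorem 1, this proves part (ii).

#### A.5.2 Shields at all mixed contact pairs

We need one further generic property.

**Lemma 6.** *Generically, if a mixed contact pair $(q_r,x_r)$ has a shield, then $\Gamma\cap(q_r+T_r)=\{q_r\}$.*

*Proof.* Consider the regular pairs that have a mixed contact pair $(q,x)$ with a shield, and a direction $(z,\xi)\in\mathcal C(q,x)$ with $z\ne0$ and $q+z\in\Gamma$. They form a semialgebraic set, so it suffices to show that its interior is empty.

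Suppose otherwise. On some open subset we can select $(q,x,z,\xi)$ smoothly, with $\operatorname{supp}q$, $\operatorname{supp}x$, and $J(q,x)$ constant. Fix a point of this subset and normalize the game there. Let $y$ be a shield, and put $h=A(\cdot,x,y)$. Take any $c\in W^\perp$ and follow the selection along the curve of $c$. Dots denote derivatives at $\varepsilon=0$.

By (4) and Lemma 3, every perturbed contact pair satisfies $L\le C|\varepsilon|\sqrt L+C\varepsilon^2$. So its loss in the unperturbed game is $O(\varepsilon^2)$. It follows that $(\dot q,\dot x)\in\mathcal C(q,x)$, and thus $h(\dot q)=0$ by (S2).

The belief $q(\varepsilon)+z(\varepsilon)$ is an average of perturbed contact beliefs, and it is supported in $\operatorname{supp}q$. By (S3),

$$
h\big(q(\varepsilon)+z(\varepsilon)\big)\ge F\big(A,q(\varepsilon)+z(\varepsilon)\big)\ge-C\varepsilon^2.
$$

The left side vanishes at $\varepsilon=0$, so its derivative there is zero. Hence $h(\dot z)=0$.

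Along the curve, (5) holds with equality in the renormalized game. Averaging over $j$ with weights $y$ gives

$$
(A+\varepsilon c)(z(\varepsilon),x(\varepsilon),y)+(A+\varepsilon c)(q(\varepsilon),\xi(\varepsilon),y)=\ell(\varepsilon)\cdot z(\varepsilon).
$$

Differentiating,

$$
c(z,x)+c(q,\xi)+h(\dot z)+A(z,\dot x,y)+A(\dot q,\xi,y)+A(q,\dot\xi,y)=0.
$$

The vectors $\dot x,\xi,\dot\xi$ are supported in $\operatorname{supp}x$, and $z,\dot q\in T(q)$. So the last four terms vanish. Thus $c(z,x)+c(q,\xi)=0$ for every $c\in W^\perp$. By (7), $z=0$, a contradiction. ∎

Fix a regular pair with the property in Lemma 6, and suppose that every mixed contact pair has a shield. For mixed $r$, the convex hull of the other $P_s$ does not contain $q_r$, by the direct sum. By Lemma 6, it is then disjoint from the subspace $\mathbb Rq_r+T_r$. By separation, we can choose $\eta_r$ to vanish on this subspace. Proposition 1 now gives $|\eta_r|\le CL$ on $U_r$ for every $r$, mixed or not. In particular, (9) holds with $\kappa=1$.

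**Lemma 7.** *Under these assumptions, $V_N(q)\le C(1+NL(q,x))$ for all $N$ and all $(q,x)\in\Delta(K)\times\Delta(I)$.*

*Proof.* Outside $\bigcup_rU_r$, the loss is bounded away from zero and the claim is immediate. So fix $r$.

For small $\tau>0$, the function $\tilde L=L+\tau\eta_r$ is at least $L/2$ on $U_r$. By compactness, it is bounded away from zero outside $U_r$. The estimates of Proposition 1 for this $r$ therefore hold everywhere, with $\tilde L$ in place of $L$. By (2), every $\pi$ with marginals $(q,x)$ satisfies

$$
g(\pi)\le\tau\eta_r(q)-\tilde L+C\,\mathbb E|D|.\tag{14}
$$

If $x_r$ is pure, then $\mathbb E|D|\le C\tilde L^{1/2}d$, so $g(\pi)\le\tau\eta_r(q)+Cd^2$. Summing along (3) gives $V_N(q)\le N\tau\eta_r(q)+C$. This proves the claim on $U_r$.

Now let $r$ be mixed, with shield $y$ and $R=\operatorname{supp}x_r$. Let $w$ be the orthogonal projection onto $(\mathbb Rq_r+T_r)^\perp$. Then $|w(q)|\le CL$ on $U_r$, and everywhere

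$$
|q-q_r|^2+|x-x_r|^2+|w(q)|+\sum_{i\notin R}x^i\le C\tilde L.\tag{15}
$$

Let $h$ be the linear form $A(\cdot,x_r,y)$, with its coefficients outside $\operatorname{supp}q_r$ increased by a large constant. By (S3) and the Lipschitz continuity of $u$, we have $h\ge u$ on $\Delta(K)$. Also, $h$ vanishes on $\mathbb Rq_r+T_r$. By (2),

$$
g(\pi)\le h(q)+Cd.\tag{16}
$$

For a second bound, let Player 2 use the shield: $g(\pi)\le\sum_ix^iA(q+D_i,i,y)$. For $i\in R$, we have $A(\cdot,i,y)=A(w(\cdot),i,y)$. These rows contribute at most

$$h(q)+C|x-x_r||w(q)|+C\,\mathbb E|w(D)|.$$

For $i\notin R$, (S1) gives $A(q+D_i,i,y)\le C(|q-q_r|+|D_i|)$. By (15) and Cauchy–Schwarz,

$$
g(\pi)\le h(q)+C\big(\tilde L^{3/2}+\tilde L^{1/2}d+\mathbb E|w(D)|\big).\tag{17}
$$

Let $n\ge1$ be the number of remaining stages, and put $\alpha=n^{-1/5}$ and $b=n^{2/3}$. If $C\tilde L^{1/2}\le\alpha/8$, with $C$ as in (17), use (17) and $C\tilde L^{1/2}d\le\alpha\tilde L/8+C'd^2/\alpha$. Otherwise, use (16) and $Cd\le\alpha\tilde L/4+C'd^2/(\alpha\tilde L)$. In both cases,

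$$
g(\pi)\le h(q)+\tfrac14\alpha\tilde L+C\alpha^{-3}d^2+C\,\mathbb E|w(D)|.
$$

Average this inequality with (14), giving weight $\alpha$ to (14). Note that $\alpha^{-3}\le b$ and $\alpha d\le bd^2+n^{-16/15}$. With $\lambda_n=\alpha\tau\eta_r+(1-\alpha)h$, we obtain

$$
g(\pi)\le\lambda_n(q)-\tfrac34\alpha\tilde L+Cbd^2+Cn^{-16/15}+C\,\mathbb E|w(D)|.\tag{18}
$$

To bound the last term, fix a coordinate $k$. Put $s=w^k(q)$, $\delta=w^k(D)$, and $X=|s|+|\delta|$. Taylor's formula gives $\mathcal G|w^k|^{3/2}\ge\frac38\mathbb E[\delta^2/\sqrt X]$, with $0/0=0$. For $0<\beta\le1/2$,

$$
|\delta|\le\frac{b\delta^2}{\sqrt X}+\frac{\sqrt X}{4b}\le\frac{b\delta^2}{\sqrt X}+\beta\alpha X+\frac1{64\beta\alpha b^2}.
$$

Absorb $\beta\alpha|\delta|$ on the left, and note that $\alpha b^2=n^{17/15}$. This gives

$$
\mathbb E|\delta|\le6b\,\mathcal G|w^k|^{3/2}+2\beta\alpha|s|+\beta^{-1}n^{-17/15}.
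$$

Let $Q(q)=|q-q_r|^2+\sum_k|w^k(q)|^{3/2}$. For small fixed $\beta$, (15) and (18) yield

$$
g(\pi)\le\lambda_n(q)-\tfrac12\alpha\tilde L+Cn^{-16/15}+C_2n^{2/3}\,\mathcal GQ.
$$

By (15), $0\le Q\le C\tilde L$. Moreover, $(n+1)^{2/3}-n^{2/3}\le n^{-1/3}=o(\alpha)$. After enlarging $C$ to cover finitely many $n$, we get

$$
g(\pi)\le\lambda_n(q)+Cn^{-16/15}+C_2\big[n^{2/3}\,\mathbb EQ(q+D)-(n+1)^{2/3}Q(q)\big].
$$

Sum along (3). The brackets telescope to at most $\max Q$, and $\sum_nn^{-16/15}<\infty$. Each $\lambda_n$ is linear, with $|\lambda_n|\le C|w|$, and beliefs form a martingale. Hence $V_N(q)\le C(1+N|w(q)|)$, which proves the claim on $U_r$. ∎

To finish, apply Lemma 5 with $\kappa=1$, starting from the prior. Let $M$ be the first stage $m\le N$ with $n_mL_m\le4C_0$. Let $M=N+1$ if there is no such stage. Note that $M$ is deterministic.

The sum on the right of (10) is nonpositive. If $M\le N$, Lemmas 5 and 7 give

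$$
\mathbb E\,\Phi_{\theta(n_M+1)}(\mu_M)+\mathbb E\,V_{n_M}(\mu_M)\le C(1+n_ML_M)\le C.
$$

If $M=N+1$, the left side is at most $\max\Phi_\theta$. By (3) and (10), $V_N(p)\le C$. This proves part (i). ∎

### A.6 Proof of Theorem 3

#### A.6.1 Both orders occur on open sets

We specify the first two rows and columns. Set all entries in further columns to $10$, and all remaining entries in further rows to $-10$. In every nearby game, and at every belief, iterated strict dominance removes the additional actions.

In each construction, we consider generic pairs near the given game with the uniform prior. Limits of selected splittings are optimal, because $F$ is continuous and there are at most $|K|$ terms.

*Order $\log n/n$.* Let $A^1=\operatorname{diag}(1,0)$, $A^2=\operatorname{diag}(0,1)$, and $A^k=0$ for $k\ge3$. Then

$$u(q)=\frac{q^1q^2}{q^1+q^2}\le\frac{q^1+q^2}4,$$

with $0/0=0$, and equality holds exactly when $q^1=q^2$. So every term of an optimal splitting has equal first two coordinates.

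At a nearby generic pair, some selected term has first coordinate at least $p^1/|K|$. Its matrix is close to a multiple of the identity that is bounded away from zero. This gives a mixed contact pair $(q,x)$ at which Player 2 has a unique optimal action $y$, close to $(1/2,1/2)$.

We claim that $\operatorname{supp}q=\{1,2\}$. Otherwise, in the normalized game, some $z\ne0$ supported in $\operatorname{supp}q$ sums to zero and satisfies $A(z,x,1)=A(z,x,2)$. Then $L(q+tz,x)$ is linear in small $t$ and nonnegative, so it is zero. This contradicts Proposition 1(b).

Near $q$, the function $u$ is smooth along the edge of the simplex, and the normalized $u$ is maximized at $q$. So $z=e_1-e_2$ is a ridge direction. But $A(z,1,y)-A(z,2,y)$ is close to one. The only action satisfying (S1) thus violates (S2), and Theorem 2(ii) applies.

*Order $1/n$.* Let

$$
A^1=\begin{pmatrix}0&1\\-3&-3\end{pmatrix},\qquad A^k=\begin{pmatrix}-3&-3\\1&0\end{pmatrix}\quad(k\ge2).
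$$

Column 1 shows that $u(q)<0$ for $1/4<q^1<1$, and column 2 shows the same for $0<q^1<3/4$. If $q^1\in\{0,1\}$, then $u(q)=0$ and one row is strictly dominant. Thus $F\equiv0$.

At nearby generic pairs, $F$ is uniformly small, so by concavity its gradient at the prior is small. All contact beliefs therefore have $q^1$ near zero or one, and no contact pair is mixed. Theorem 2(i) gives $\mathrm{err}_n=O(1/n)$.

For the lower bound, let $\pi=\sum_ab_a\otimes\hat x_a$. In the normalized game, each $\pi_i$ lies in $\Gamma$, and $g(\pi)$ is close to $\min\{p^1,1-p^1\}>0$. By (1), $V_n(p)\ge g(\pi)$ for all $n\ge1$.

#### A.6.2 Exceptional priors

Parametrize the mixed actions of Players 1 and 2 affinely by $t,s\in\mathbb R^4$, with the origin representing uniform mixing. Consider the payoff

$$
-wt_4+2wt_2-2zt_3+s_1(t_1-z)+s_2(t_2-zt_1)+s_3(t_3-zt_2)+s_4(t_4-w).
$$

It is affine in each of $(z,w)$, $t$, and $s$. Take a triangle inside a small square $[-\delta,\delta]^2$, with the origin in its interior. The three vertices define the states of a $5\times5$ game, and beliefs correspond to points $(z,w)$ of the triangle. We extend every nearby game affinely to the square.

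The matrix of the terms bilinear in $(s,t)$ is nonsingular. The unique stationary point has $t=(z,z^2,z^3,w)$, and it has $s=0$ when $z=w=0$. For small $\delta$, it is a completely mixed saddle point throughout the square. Hence

$$u(z,w)=-(w-z^2)^2-z^4.$$

In nearby games, the saddle point $(x(q),y(q))$ and the value depend smoothly on the belief and the payoffs.

For $|z|,|\lambda|\le\delta$, let $\phi(z,\lambda)=\max_{|w|\le\delta}\{u(z,w)-\lambda w\}$. In the given game, the maximizer is $w=z^2-\lambda/2$. It is interior and nondegenerate, and

$$\phi=-z^4-\lambda z^2+\lambda^2/4.$$

The equations $\phi_{zz}=\phi_{zzz}=0$ have a nondegenerate solution at the origin. By the implicit function theorem, every nearby game has a solution $(z^*,\lambda^*)$ near the origin. It also has $\phi_{zzzz}<0$ throughout.

Fix such a game, and let $w(z)$ be the maximizer at $\lambda^*$. By Taylor's formula, the affine function

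$$\phi(z^*,\lambda^*)+\phi_z(z^*,\lambda^*)(z-z^*)+\lambda^*w$$

majorizes $u$ and touches it at the interior belief $p^*=(z^*,w(z^*))$. Subtract this function from the payoffs, which leaves the error term unchanged. Then $u\le0$, $u(p^*)=F(p^*)=0$, and $u(z,w(z))=O((z-z^*)^4)$.

It follows that the second derivative of $u$ at $p^*$ vanishes in the direction $v=(1,w'(z^*))$. Because $u\le0$, so does the third. Hence $u(p^*+Yv)\ge-CY^4$. We identify $v$ with the corresponding direction in the simplex.

In the given game, $p^*=0$ and $v=(1,0)$. Against $s=0$, the derivative of the payoff in direction $v$ is $-2t_3$, which is not constant in $t$. By continuity, in every nearby game there are rows $i,i'$ and constants $\gamma,\rho>0$ such that

$$A(v,i,y(q))-A(v,i',y(q))\ge\gamma\qquad\text{for }q=p^*+Yv,\ |Y|\le\rho.$$

Choose $\rho$ so that $p^*+Yv$ is interior for $|Y|\le2\rho$, and fix a small $\varepsilon>0$. At a belief $q=p^*+Yv$ with $|Y|\le\rho$, let Player 1 use

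$$
\pi=q\otimes\big(x(q)+\varepsilon\xi(q)\big)+\varepsilon\,v\otimes(e_i-e_{i'}).
$$

Here $\xi(q)$ sums to zero and is chosen so that all columns give the same payoff. It exists and is bounded because the bilinear part is nonsingular. Evaluating the common payoff at $y(q)$ gives

$$g(\pi)\ge u(q)+\gamma\varepsilon\ge\gamma\varepsilon-CY^4.$$

Once $|Y|>\rho$, let her use $q\otimes x(q)$ forever. The bound $g(\pi)\ge\gamma\varepsilon-CY^4$ then still holds, with a larger $C$ that does not depend on $\varepsilon$.

The resulting process $Y_m$ is a martingale that starts at zero and has increments $O(\varepsilon)$. So $\mathbb EY_m^4\le Cn^2\varepsilon^4$ for $m\le n$. By (1),

$$v_n(p^*)\ge\gamma\varepsilon-Cn^2\varepsilon^4.$$

Taking $\varepsilon=\sigma n^{-2/3}$, with $\sigma>0$ small and fixed, gives $\mathrm{err}_n\ge(\gamma\sigma-C\sigma^4)\,n^{-2/3}$ with a positive coefficient. ∎
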